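# A short proof of the spine decomposition for compensated fragmentations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the spine decomposition of Shi and Watson, with labels, for every dislocation measure they allow and every parameter at which the cumulant is finite. At a splitting, the future of the mother is exchangeable with the subtrees of her children. With the Mecke equation, this gives an explicit formula for the mean measure of ancestral lines in the *untilted* process. Multiplying that formula by the exponential weight proves the theorem. As an application, we reprove their theorem on the derivative martingale.

## 1. Introduction

Compensated fragmentations were introduced by Bertoin [B]. On a logarithmic scale they are branching Lévy processes, and their branching times may be dense. The main theorem of Shi and Watson [SW, Theorem 5.2] describes such a process after tilting by an additive martingale, in the manner of Lyons, Pemantle and Peres [LPP]. The tilted process consists of a Lévy process, the spine, with independent untilted copies grafted at its jumps.

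**Known proofs.** The case of finite branching rate appears in [BS]. For infinite rate I know of three arguments.

1. Shi and Watson truncate to finite rate and compare the two processes at the first branching time. They then prove that both truncations converge in a space of labelled point measures.
2. Bertoin and Mallein [BM, Lemma 2.3] sketch a shorter argument for general branching Lévy processes, without labels. They quote the finite-rate spine theorem from [HH], truncate, condition the spine to survive the truncation, and pass to the limit.
3. Related theorems are proved without truncation in [BBCK, §4], for binary growth-fragmentations at a root of the cumulant, and in [BCR, Theorem 5.6], for subcritical self-similar Markov trees. The method is to match the tilted tree with the candidate spine up to the first change of generation, using the compensation formula and the Esscher transform, and then to use regeneration of both objects.

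**What is new.** The theorem is that of [SW]; the contribution is the proof. We count ancestral lines first and tilt afterwards. The counting formula (Lemma 3) does not involve the tilting parameter, holds even when both sides are infinite, and uses independence only at deterministic times. The theorem follows from it in one display.

The proof therefore needs no truncation limit, finite-rate spine theorem, stopping time, or Markov property of either tilted process. It does not assume the mean or the martingale property of the additive martingale. The labels require no separate argument.

Section 2 contains definitions and four textbook facts, and **Section 3 is the entire proof**. Section 4 is a separate application.

**Borrowed ideas.** The direct Poisson construction of the particle system is described in [BM, §2]. The splitting of the spine into an Esscher part and a compound Poisson part appears in [BBCK, BCR]. Switching from one fragment to another is the operation behind the bifurcators of [PW, S].

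## 2. Setting and statement

Let $\mathcal P$ be the set of sequences $p_1\ge p_2\ge\dots\ge0$ with $\sum_j p_j\le1$. As in [SW], fix $a\in\mathbb R$, $\sigma\ge0$ and a nonzero measure $\nu$ on $\mathcal P$ with
$$\int(1-p_1)^2\,\nu(dp)<\infty,\qquad \nu(\{\mathbf 0\})=0 .$$
The sequence $(1,0,\dots)$ has no effect and is discarded, so $\nu$ is $\sigma$-finite. Indices of fragments always range over those $j$ with $p_j>0$. The cumulant is $\kappa=\Psi+\lambda$, where
$$\Psi(q)=\tfrac12\sigma^2q^2+aq+\int\big(p_1^q-1+q(1-p_1)\big)\,\nu(dp),\qquad \lambda(q)=\int\sum_{i\ge2}p_i^q\,\nu(dp).$$
Fix any $\omega\in\mathbb R$ with $\kappa(\omega)<\infty$. Then $\Psi(\omega)$ and $\lambda(\omega)$ are finite. For a function $\Phi$, write $\Phi_\omega=\Phi(\omega+\cdot)-\Phi(\omega)$. All test functions below are measurable and nonnegative.

### 2.1 Marked Lévy processes

Let $E$ be a standard Borel space with a measurable map $y:E\to(-\infty,0)$. A *marked path* $L$ is a càdlàg path $(L(t))_{t\ge0}$ starting at $0$, each of whose jumps carries a mark $z\in E$ with $y(z)$ equal to the jump. We use the following notation.

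- $(s,z)\in L$ means that $L$ has the mark $z$ at time $s$.
- $\theta_sL$ is the part of $L$ strictly after $s$, shifted to start at the space-time origin.
- $[s,z]$ is the path $y(z)\mathbf 1_{[s,\infty)}$ with the single mark $z$.
- Marked paths with no common jump time are added by adding the paths and pooling the marks.

Let $\mu$ be a measure on $E$ with $\int(1\wedge y^2)\,d\mu<\infty$. A *$(\Phi,\mu)$-process* is a marked path whose marks form a Poisson process of intensity $ds\,\mu(dz)$, and whose path is a Lévy process with $\mathbb E e^{qL(t)}=e^{t\Phi(q)}$, built by the Lévy–Itô formula from these jumps and an independent Brownian motion. Its law is determined by $(\Phi,\mu)$. We use four standard facts about such a process $L$.

**(F1) Increments.** For fixed $s$, there is a.s. no jump at $s$, and $\theta_sL$ is a copy of $L$ independent of $L|_{[0,s]}$.

**(F2) Superposition.** The sum of independent $(\Phi,\mu)$- and $(\Phi',\mu')$-processes is a $(\Phi+\Phi',\mu+\mu')$-process.

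**(F3) Mecke equation** [LP, Theorem 4.1].
$$\mathbb E\sum_{(s,z)\in L}H(s,L)=\int_0^\infty ds\int\mu(dz)\,\mathbb E\,H(s,L+[s,z]).$$
The equation takes this form because adding an atom $(s,z)$ to the Poisson process adds $[s,z]$ to the Lévy–Itô sum.

**(F4) Esscher transform** [K, Theorem 3.9]. If $\Phi(\omega)<\infty$, weighting by $e^{\omega L(t)-t\Phi(\omega)}$ turns $L|_{[0,t]}$ into a $(\Phi_\omega,e^{\omega y}\mu)$-process on $[0,t]$.

The last fact is usually stated without marks. By the marking theorem [LP, Theorem 5.6], the marks are independent given the path, with laws $\mu(dz\mid y(z)=\text{jump})$. Neither the weight nor the replacement of $\mu$ by $e^{\omega y}\mu$ changes these conditional laws, so the marked version follows.

### 2.2 The labelled branching process

Start with one particle $\varnothing$ at the origin. Particles live forever. Their lives, seen from their birth times and places, are independent $(\Psi,\nu)$-processes with $y(p)=\log p_1$. At a mark $p$, a particle at $x$ splits into fragments at the positions $x+\log p_j$. Fragment $1$ is the particle itself, and the fragments $j\ge2$ are its children.

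We use the labels of [SW]. Fix $0=b_0<b_1<\dots\to\infty$. A child $j$ has *level* $l$ if $e^{-b_l}<p_j\le e^{-b_{l-1}}$. The *counter* $K_u(t,l)$ is the number of splittings of $u$ up to time $t$ that produced a child of level $l$. It is finite, since such splittings have $p_1<1-e^{-b_l}$. If $u$ splits at time $s$, the $r$-th child of level $l$ in that splitting gets the label $u(l,K_u(s,l),r)$.

Formally, take i.i.d. lives indexed by $\bigcup_{n\ge0}(\mathbb N^3)^n$. The *tree* $T$ is the family of lives whose labels are used, and $P$ is its law. Let $\mathcal U_t$ be the set of particles born by time $t$. Write $Z_u(t)$ for the position of $u$, $|u|$ for its generation, and $\mathrm{Anc}(s;u)$ for the longest prefix of $u$ in $\mathcal U_s$. Put
$$\bar Z(t)=\sum_{u\in\mathcal U_t}\delta_{(u,\,K_u(t,\cdot),\,Z_u(t))}.$$

This is the process of [SW, §2.2], defined there as the union of its truncations. Indeed, in each life the marks with $p_2>e^{-b_n}$ arrive at finite rate. The remaining motion is an independent Lévy process with exponent $\Psi(q)-\int_{\{p_2>e^{-b_n}\}}(p_1^q-1)\,d\nu$, which is their $\Psi^{(b_n)}(q)$. So keeping only the labels and counters with levels at most $n$ gives their $n$-th truncation, for all $n$ simultaneously.

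### 2.3 Lines

From now on a mark is a triple
$$z=(p,\,i,\,(T_j)_{j\ne i}),\qquad y(z)=\log p_i .$$
It records a splitting, the fragment that is followed, and a tree for each other fragment. For fixed $i$, let $\mu_i$ be the measure on marks obtained by taking $p$ according to $\nu|_{\{p_i>0\}}$ and the $T_j$ independently with law $P$. Put
$$\rho=\sum_{i\ge2}\mu_i .$$
A mark with $i\ge2$ is a *turn*. A *line* is a marked path with finitely many turns in each bounded time interval.

A tree consists of the life of its root and one subtree for each child of the root. Thus **a tree is the same thing as a line without turns**. Given the life of the root, the subtrees are i.i.d. with law $P$. By the marking theorem,
$$T\ \text{is a }(\Psi,\mu_1)\text{-process}. \tag{1}$$

Every line $L$ describes a population with a distinguished particle, which moves along the path of $L$. At a mark $(p,i,(T_j)_{j\neq i})$ at time $s$, this particle splits into fragments at $L(s-)+\log p_j$. Fragment $i$ is then the distinguished one, and each fragment $j\ne i$ continues as prescribed by $T_j$.

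Labels are assigned by the rule of §2.2. Fragment $1$ carries on the label and counters of the splitting particle, and the others are labelled as its children. The distinguished particle therefore changes label only at turns. Let $\Gamma_t(L)$ be the history on $[0,t]$ of the labelled population and of the distinguished label. It is a measurable function of $L|_{[0,t]}$.

### 2.4 The theorem

Let $\hat L$ be a $\big(\kappa_\omega,\,e^{\omega y}(\mu_1+\rho)\big)$-process. In words, the spine is a Lévy process with exponent $\kappa_\omega$. It splits according to $p$ and follows fragment $i$ at rate $p_i^\omega\,\nu(dp)$. The other fragments start independent copies of the original process.

The measure $e^{\omega y}\rho$ has finite mass $\lambda(\omega)$, and the compound Poisson process with this mark measure has exponent $\lambda_\omega$. By (F2) we may take
$$\hat L=L'+L'', \tag{2}$$
where $L'$ is a $(\Psi_\omega,e^{\omega y}\mu_1)$-process and $L''$ is an independent $(\lambda_\omega,e^{\omega y}\rho)$-process. In particular, $\hat L$ is a line. Its labelled population $\bar Y$ and distinguished label $V$ form the *decorated spine process* of [SW, §4]:
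$$(\bar Y(s),V_s)_{s\le t}=\Gamma_t(\hat L).$$

**Theorem 1** ([SW, Theorem 5.2]). *For every $t\ge0$ and every $G$,*
$$\mathbb E\sum_{u\in\mathcal U_t}e^{\omega Z_u(t)-t\kappa(\omega)}\,G\big((\bar Z(s),\mathrm{Anc}(s;u))_{s\le t}\big)=\mathbb E\,G\big((\bar Y(s),V_s)_{s\le t}\big). \tag{3}$$

The left side of (3) is the definition, in [SW, §3], of the law of $(\bar Z(s),U_s)_{s\le t}$ under the tilted measure $\mathbb P_\omega$, where $U$ is the spine label. So (3) shows that these are consistent probability laws, and that
$$(\bar Z(t),U_t)_{t\ge0}\ \text{under }\mathbb P_\omega\quad\text{has the law of}\quad(\bar Y(t),V_t)_{t\ge0}.$$
Laws are taken on the $\sigma$-field generated by the coordinates. On Skorokhod space this is the Borel $\sigma$-field, so the statement also covers the càdlàg versions used in [SW].

## 3. Proof of Theorem 1

### Switching

Suppose a line $L$ has a mark $(p,1,(T_j)_{j\ge2})$ at time $s$ and no turn after $s$. Then $T_1:=\theta_sL$ is a tree. For $i\ge2$, let $L^{s,i}$ be the line that agrees with $L$ before $s$, has the mark $(p,i,(T_j)_{j\ne i})$ at $s$, and then continues as $T_i$.

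The lines $L$ and $L^{s,i}$ describe the same labelled population. In both, the particle splits at time $s$ according to $p$, and each fragment $j\ge1$ continues as $T_j$. Only the distinguished fragment differs.

Put $L_\varnothing=T$. If $v$ is the child of $u$ born at time $s$ as fragment $i$, put $L_v=(L_u)^{s,i}$. By induction, $L_u$ follows the ancestors of $u$ and then $u$ itself. It has $|u|$ turns, the last at the birth of $u$, and afterwards it is the subtree of $u$. Hence $u\in\mathcal U_t$ exactly when $L_u$ has no turn after $t$, and in that case
$$L_u(t)=Z_u(t),\qquad \Gamma_t(L_u)=(\bar Z(s),\mathrm{Anc}(s;u))_{s\le t}. \tag{4}$$

The first lemma says that, in mean, switching to a child amounts to inserting an independent turn.

**Lemma 2.** *With the sum running over the children $(s,i)$ of the root,*
$$\mathbb E\sum_{(s,i)}H(s,T^{s,i})=\int_0^\infty ds\int\rho(dz)\,\mathbb E\,H(s,T+[s,z]).$$

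*Proof.* By (1) and (F3), the left side equals
$$\sum_{i\ge2}\int_0^\infty ds\int_{\{p_i>0\}}\nu(dp)\;\mathbb E\,H\Big(s,\big(T+[s,(p,1,(T_j)_{j\ge2})]\big)^{s,i}\Big),$$
where $T,T_2,T_3,\dots$ are independent with law $P$. Fix $i,s,p$ and put $T_1=\theta_sT$. By (F1), the trees $T_1,T_2,\dots$ are i.i.d. and independent of $T|_{[0,s]}$.

The line inside $H$ therefore consists of three independent pieces: $T|_{[0,s)}$, the mark $z=(p,i,(T_j)_{j\ne i})$, and the continuation $T_i$. By (F1) again, the first and third pieces concatenate to a tree $T'$ of law $P$. So the line is $T'+[s,z]$, with $T'$ independent of $z$. Integrating over $p$ and summing over $i$ gives $\rho(dz)$. ∎

### Counting

**Lemma 3.** *For every $n\ge0$ and every function $F$ of a line,*
$$\mathbb E\sum_{|u|=n}F(L_u)=\int_{0<s_1<\dots<s_n}\mathbb E\,F\Big(T+\sum_{k=1}^n[s_k,z_k]\Big)\prod_{k=1}^n ds_k\,\rho(dz_k).$$

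*Proof.* The case $n=0$ is trivial. Let $F^+(L)=\sum F(L^{s,i})$, summed over $i\ge2$ and the mark times $s$ later than all turns of $L$. Then
$$\sum_{|v|=n+1}F(L_v)=\sum_{|u|=n}F^+(L_u).$$
Fix $J=\sum_{k\le n}[s_k,z_k]$, with the convention $s_0=0$. For $s>s_n$ we have $(T+J)^{s,i}=T^{s,i}+J$. Lemma 2 with $H(s,L)=\mathbf 1_{\{s>s_n\}}F(L+J)$ gives
$$\mathbb E\,F^+(T+J)=\int_{s_n}^\infty ds\int\rho(dz)\,\mathbb E\,F(T+J+[s,z]).$$
So the formula for $n$ and $F^+$ is the formula for $n+1$ and $F$. ∎

### Tilting

Let $F(L)$ depend only on $L|_{[0,t]}$. When $s_n\le t$, the line $T+\sum_k[s_k,z_k]$ is at position $T(t)+\sum_k y(z_k)$ at time $t$. Summing Lemma 3 over $n$ and using $\kappa=\Psi+\lambda$ gives
$$\begin{aligned}
&\mathbb E\sum_{u\in\mathcal U_t}e^{\omega Z_u(t)-t\kappa(\omega)}F(L_u)\\
&\quad=\sum_{n\ge0}e^{-t\lambda(\omega)}\int_{0<s_1<\dots<s_n\le t}
\mathbb E\Big[e^{\omega T(t)-t\Psi(\omega)}F\Big(T+\sum_{k=1}^n[s_k,z_k]\Big)\Big]\prod_{k=1}^n ds_k\,e^{\omega y(z_k)}\rho(dz_k).
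\end{aligned}$$
By (F4), the inner expectation is $\mathbb E\,F(L'+\sum_k[s_k,z_k])$. The remaining sum and integrals are the expectation over a Poisson process on $[0,t]$ with finite intensity $ds\,e^{\omega y}\rho(dz)$, that is, over $L''$. By (2),
$$\mathbb E\sum_{u\in\mathcal U_t}e^{\omega Z_u(t)-t\kappa(\omega)}F(L_u)=\mathbb E\,F(\hat L). \tag{5}$$
Take $F=G\circ\Gamma_t$ and use (4). This proves Theorem 1. ∎

## 4. Application: the derivative martingale

For completeness we also prove the second theorem of [SW]. The barrier method is that of [BK, BR], and the use of concavity and subadditivity follows [HH]. Unlike [SW], we need neither conditioned Lévy processes nor scale functions. Optimal conditions for general branching Lévy processes are given in [MS]. Put
$$\partial W(\omega,t)=\sum_{u\in\mathcal U_t}\big(Z_u(t)-t\kappa'(\omega)\big)e^{\omega Z_u(t)-t\kappa(\omega)}.$$

**Theorem 4** ([SW, Theorem 6.1]). *Suppose that $\bar\omega>0$ is interior to $\{\kappa<\infty\}$ and that $\bar\omega\kappa'(\bar\omega)=\kappa(\bar\omega)$. For $\omega\ge\bar\omega$, $\partial W(\omega,t)$ converges a.s. to a finite limit. If $\omega>\bar\omega$, the limit is $0$. If $\omega=\bar\omega$, it is a.s. strictly negative and has mean $-\infty$.*

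*Proof.* Let $c=\kappa'(\bar\omega)$ and $h_u(t)=ct-Z_u(t)$, and fix $\alpha>0$. For a line $L$, put
$$\eta(t)=\alpha+ct-L(t),\qquad \zeta=\inf\{t:\eta(t)\le0\}.$$
Since $\eta$ has no negative jumps, $\eta(t\wedge\zeta)=\eta(t)\mathbf 1_{\{t<\zeta\}}$. We write $\eta_u,\zeta_u$ when $L=L_u$, and $\eta,\zeta$ when $L=\hat L$ with parameter $\bar\omega$. With sums over $\mathcal U_t$, define
$$W_t=\sum_u e^{-\bar\omega h_u(t)},\qquad D_t=\sum_u h_u(t)e^{-\bar\omega h_u(t)},\qquad D^\alpha_t=\sum_u\eta_u(t\wedge\zeta_u)e^{-\bar\omega h_u(t)}.$$
Thus $D_t=-\partial W(\bar\omega,t)$. Constants $C$ do not depend on $t$.

For $q>0$ with $\kappa(q)<\infty$, Lemma 3 and Doob's $L^2$ inequality give
$$\mathbb E\sum_{u\in\mathcal U_t}\ \sup_{s\le t:\,u\in\mathcal U_s}e^{qZ_u(s)}\le e^{t\lambda(q)}\,\mathbb E\sup_{s\le t}e^{qT(s)}<\infty.$$
Taking $q=\bar\omega\pm\varepsilon$ shows that the three series converge locally uniformly, so their sums are càdlàg.

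*Step 1: convergence.* We have $\mathbb E e^{-r(\eta(t)-\alpha)}=e^{t\varphi(r)}$, where $\varphi(r)=\kappa(\bar\omega+r)-c(\bar\omega+r)$. Here $\varphi(0)=\varphi'(0)=0$, and $\varphi(r)>0$ for $r>0$ by strict convexity. So $\eta$ is a nonconstant Lévy process with centred increments. Hence $\zeta<\infty$ a.s., and $\eta(\cdot\wedge\zeta)$ is a martingale.

Let $A$ be an event determined by $\bar Z|_{[0,s]}$, and let $\hat A$ be the same event for $\bar Y$. For $t\ge s$, (5) gives
$$\mathbb E[W_t;A]=\mathbb P(\hat A),\qquad \mathbb E[D_t^\alpha;A]=\mathbb E[\eta(t\wedge\zeta);\hat A].$$
Neither depends on $t$. So $W$ and $D^\alpha$ are nonnegative martingales, with means $1$ and $\alpha$, and they converge a.s.

Since $\sup_tW_t<\infty$, the events $A_\alpha=\{h_u(t)>-\alpha\text{ for all }t\text{ and }u\in\mathcal U_t\}$ increase to an almost sure event. Also $\mathbb E[W_t;A_\alpha]\le\mathbb P(\zeta>t)\to0$ by (5), so $W_t\to0$ a.s.

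On $A_\alpha$ we have $D_t=D^\alpha_t-\alpha W_t$. Hence $D_t\to D_\infty\in[0,\infty)$ a.s. Since $D^\alpha$ increases with $\alpha$, we also have $D_\infty\ge D^\alpha_\infty$ for every $\alpha$.

If $\omega>\bar\omega$, then $(1+|h|)e^{-\omega h}\le Ce^{-\bar\omega h}$ for $h>-\alpha$. So on $A_\alpha$,
$$|\partial W(\omega,t)|\le C(1+t)e^{-t\varphi(\omega-\bar\omega)}W_t\longrightarrow0 .$$

*Step 2: infinite mean.* We show that $D^\alpha$ is uniformly integrable. Put
$$w_j=(1+|\log p_j|)p_j^{\bar\omega},\qquad X=\sum_{j\ge2}w_j,\qquad R(z)=\sum_{j\ne i}w_j.$$
Choose $q\in(0,\bar\omega)$ interior to $\{\kappa<\infty\}$, and then $\delta\in(0,1)$ with $\kappa(q+\delta(q-1))<\infty$. We have $w_j\le Cp_j^q$. Jensen's inequality for the subprobability weights $p_j$ gives
$$X^{1+\delta}\le C\sum_{j\ge2}p_j^{q+\delta(q-1)}.$$
So $X$ and $X^{1+\delta}$ are $\nu$-integrable. With $g(x)=\min(x,x^\delta)$, separating $i=1$ from $i\ge2$ yields
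$$I:=\int(1+|y|)\,g(R)\,e^{\bar\omega y}\,d(\mu_1+\rho)\le\int\big(CX+X(C+X)^\delta\big)\,d\nu<\infty.$$

Let $\hat D_t$ be $D_t^\alpha$ computed from $\bar Y$. Let $\mathcal G$ be generated by the path of $\hat L$ and the components $(p,i)$ of its marks, and work on $\{t<\zeta\}$. The spine contributes at most $C$ to $\hat D_t$. Since $\mathbb ED^\beta_r=\beta$ for all $\beta>0$ and $r\ge0$, the tree grafted on fragment $j$ at time $s$ contributes, in conditional mean,
$$\big(\eta(s-)+|\log p_j|\big)\,e^{\bar\omega(\alpha-\eta(s-))}p_j^{\bar\omega}\le Ce^{-\bar\omega\eta(s-)/2}\,w_j.$$
The function $g$ is increasing, concave and subadditive, and $g(bx)\le b^\delta g(x)$ for $0\le b\le1$. With $\gamma=\delta\bar\omega/2$, it follows that
$$\mathbb E[g(\hat D_t)\mid\mathcal G]\le C+C\sum_{(s,z)\in\hat L,\ s\le t}e^{-\gamma\eta(s-)}g(R(z))\qquad\text{on }\{t<\zeta\}.$$

Multiply by $\eta(t\wedge\zeta)$, take expectations and apply (F3). Inserting $z$ at time $s$ raises $\eta$ by $|y(z)|$. By the martingale property after $s$, the factor $\eta(t\wedge\zeta)$ then has conditional mean $(\eta(s)+|y(z)|)\mathbf 1_{\{s<\zeta\}}$, for a.e. $s$. Together with (5), this gives
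$$\mathbb E\big[D_t^\alpha g(D_t^\alpha)\big]=\mathbb E\big[\eta(t\wedge\zeta)g(\hat D_t)\big]\le C\alpha+CI\;\mathbb E\int_0^\zeta(1+\eta(s))e^{-\gamma\eta(s)}\,ds. \tag{6}$$

For $r>0$, the process $e^{-r\eta(t)}-\varphi(r)\int_0^te^{-r\eta(s)}ds$ is a martingale. Stopping it at $t\wedge\zeta$ and letting $t\to\infty$ gives
$$\mathbb E\int_0^\zeta e^{-r\eta(s)}\,ds\le\frac1{\varphi(r)}.$$
With $r=\gamma/2$, this shows that the right side of (6) is finite. So $D^\alpha$ is uniformly integrable, and $\mathbb ED_\infty\ge\mathbb ED_\infty^\alpha=\alpha$. Since $\alpha$ is arbitrary, $\mathbb ED_\infty=\infty$.

*Step 3: positivity.* We have $\nu(p_2>0)>0$. Otherwise $\kappa(0)=0$, and strict convexity would give $\bar\omega\kappa'(\bar\omega)>\kappa(\bar\omega)$. So the root has infinitely many children.

Let $v$ be a child of the root born at time $s$, and let $D^v,W^v$ be the processes of its subtree. On $A_\alpha$, the terms of $D_t^\alpha=D_t+\alpha W_t$ are nonnegative, and those coming from this subtree sum to
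$$e^{-\bar\omega h_v(s)}\big(D^v_{t-s}+(\alpha+h_v(s))W^v_{t-s}\big).$$
Hence $D_\infty\ge e^{-\bar\omega h_v(s)}D^v_\infty$ a.s. Given the life of the root, the $D_\infty^v$ are infinitely many independent copies of $D_\infty$, and $\mathbb P(D_\infty>0)>0$ by Step 2. So $D_\infty>0$ a.s. ∎
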